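# A one-coupling proof of the traffic limit theorem for random band matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Au's theorem states that independent random band matrices with fixed, slowly growing and proportional band widths converge jointly in traffic distribution. It also states that the matrices of slow growth or full proportion have the same limit as Wigner matrices. We give a short self-contained proof that treats all band widths at once. We write the injective trace as the expectation of a bounded function of a tree-indexed random walk, and couple these walks across all dimensions. The bounded convergence theorem then gives the limit. The argument also yields a closed formula for every mixture of band widths, and shows that convergence holds without the assumption of real pseudo-variances.

## 1. The theorem

### The matrices

Let $I$ be a set of *colours*, and write $[n]=\{1,\dots,n\}$. For each $n$, let $(X^i)_{i\in I}$ be random $n\times n$ Hermitian matrices satisfying the following conditions.

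**(A1)** The entries $X^i(x,y)$, for $i\in I$ and $x\le y$, are independent. For each $i$ and $p\geq 1$, the moment $\mathbb E|X^i(x,y)|^p$ is bounded uniformly in $n,x,y$.

**(A2)** For $x<y$,
$$\mathbb E X^i(x,y)=0,\qquad \mathbb E|X^i(x,y)|^2=1,\qquad \mathbb E X^i(x,y)^2=\beta_i\in\mathbb C .$$

Given integer band widths $b_i=b_i(n)\ge0$, the normalized band matrices are
$$\Theta^i(x,y)=d_i^{-1/2}\,\mathbf 1\{|x-y|\le b_i\}\,X^i(x,y).$$
Each colour has one of the following types, and we put $c_i=\lim b_i/n$.

| type | band width | $d_i$ |
|---|---|---|
| fixed | $b_i$ does not depend on $n$ | $2b_i+1$ |
| slow | $b_i\to\infty$ and $c_i=0$ | $2b_i$ |
| proportional | $c_i\in(0,1]$ | $(2c_i-c_i^2)\,n$ |

A proportional colour is *full* if $c_i=1$, and *proper* otherwise. Slow and proportional colours are called *growing*. The Wigner matrix $W^i=n^{-1/2}X^i$ is the case $b_i=n$. For every type,
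$$\frac{2b_i+1}{d_i}\longrightarrow\frac{2}{2-c_i}. \tag{1}$$

As in [1, §4.4], we require identical distributions only for the fixed colours.

**(A3)** If $i$ is fixed, the entries of $X^i$ above the diagonal have a common law, and so do the diagonal entries. Neither law depends on $n$.

Independent Wigner matrices with i.i.d. entries and finite moments of all orders satisfy (A1)–(A3).

### Traffic distributions

A *test graph* $T=(V,E)$ is a finite connected directed multigraph, with loops allowed, whose edges are coloured by $I$. An edge $e$ has source $e_-$ and target $e_+$. It inherits from its colour a type and the data $\Theta^e,b_e,c_e,d_e,\beta_e$. The *traffic distribution* of the family is
$$\tau_n[T]=\frac1n\sum_{\phi:V\to[n]}\mathbb E\prod_{e\in E}\Theta^e\big(\phi(e_+),\phi(e_-)\big).$$
The family *converges in traffic distribution* if $\tau_n[T]$ converges for every $T$. Adjoint labels add nothing, because the matrices are Hermitian.

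Let $\tau_n^0[T]$ be the same expression with the sum restricted to injective $\phi$. Sorting the maps $\phi$ by their level sets gives $\tau_n[T]=\sum_\pi\tau_n^0[T^\pi]$. Here $\pi$ runs over the partitions of $V$, and $T^\pi$ is obtained by identifying the vertices in each block. It therefore suffices to study $\tau_n^0$.

**Theorem 1.** *Assume (A1)–(A3).*

**(a)** *The family $(\Theta^i)_{i\in I}$ converges in traffic distribution.*

**(b)** *Let $J$ be the set of slow and full colours. If $\beta_i\in\mathbb R$ for all $i\in J$, then $(\Theta^i)_{i\in J}$ and $(W^i)_{i\in J}$ have the same limiting traffic distribution.*

No relation between the growth rates of different colours is assumed. When all $\beta_i$ are real, this is the main theorem of Au [1, Theorem 1.5]. Statement numbers for [1] refer to the arXiv text.

## 2. Previous work and what is new

Bogachev, Molchanov and Pastur [2] found the limiting spectral distribution of a single band matrix in each regime. Shlyakhtenko [7] described Gaussian band matrices by freeness with amalgamation. Male [6] introduced traffic distributions and computed the limit for Wigner matrices. Zhu [8] later gave a graphon approach to the spectral distribution of a single matrix with a variance profile.

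To my knowledge, the only previous proof of Au's theorem is the one in [1]. It proceeds regime by regime.

- **Slow widths.** The Wigner computation is extended to periodic band matrices. These are then compared with the non-periodic ones by a boundary estimate (Proposition 3.1.2, Lemmas 4.1.2 and 4.2.1).
- **Proper widths.** A separate argument gives an integral formula (Lemma 4.3.1).
- **Mixed growing widths.** An analysis of how these integrals degenerate as proportions tend to $0$ or $1$ suggests the joint limit. The details of its proof are left to the reader (Theorem 4.3.3).
- **Fixed widths.** The sum is split according to the ordering of the vertex labels. Each part converges by superadditivity and Fekete's lemma (Theorem 4.4.1). The combination with growing widths is asserted at the end of §4.4, without a formula.

This paper contributes three things.

1. **A single argument for all cases** (Section 3). It uses no periodic model, no comparison of ensembles, no degeneration of integrals and no superadditivity. The Wigner case is a consequence rather than an input.
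2. **A closed formula for the limit** when all types occur together (Theorem 2).
3. **Convergence for arbitrary complex $\beta_i$.** In [1] this is obtained for proportional widths alone and for fixed widths alone. For families with slow widths and non-real $\beta_i$, only convergence of ordinary mixed moments is obtained there (Theorem 4.3.6).

Several ingredients have precedents. Step 2 below is the usual Wigner count, in the spanning-tree form used in [1]. Describing a labelling by a starting point and its increments is familiar from Toeplitz matrices: see [3] and especially Liu and Wang [5]. Han and Song [4] label a tree at random to evaluate tree weights of a periodic band profile. The simplification here comes from using *the same* random increments for every $n$ and every type of band width, on a spanning tree that contains as many fixed edges as possible.

## 3. Proof of Theorem 1

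Fix a test graph $T=(V,E)$, and take $n$ large enough that $d_e\ge1$ for all $e\in E$. For a function $\phi$ on $V$, write $\nabla_e\phi=\phi(e_+)-\phi(e_-)$.

The *clusters* of $T$ are the connected components that remain when the growing edges are deleted. Isolated vertices count as clusters. Let $k$ be the number of clusters.

Two distinct non-loop edges are *twins* if they have the same colour and the same unordered pair of endpoints. Call $T$ *tree-like* if its growing edges can be partitioned into $k-1$ pairs of twins. When there are no fixed edges, the tree-like graphs are the coloured double trees of [1, 6].

Choose a spanning tree in each cluster. Join these trees by a set $P$ of $k-1$ growing edges to obtain a spanning tree $S\subset E$ of $T$. Choose a root $o\in V$.

### Step 1. The trace is an expectation

Let $U$ be uniform on $(0,1)$, and let $(\xi_s)_{s\in S}$ be uniform on $(-1,1)$, all independent. We write $\mathbf P$ and $\mathbf E$ for probability and expectation over these variables. Since $S$ is a tree, the equations
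$$
\begin{aligned}
\Phi_n(o)&=\lceil nU\rceil, &\qquad \nabla_s\Phi_n&=\big\lfloor (b_s+\tfrac12)\xi_s+\tfrac12\big\rfloor &&(s\in S),\\
Y(o)&=U, & \nabla_sY&=c_s\xi_s &&(s\in S)
\end{aligned}
$$
define random maps $\Phi_n:V\to\mathbb Z$ and $Y:V\to\mathbb R$. Because $b_s/n\to c_s$, we have $\Phi_n/n\to Y$ pointwise.

The step $\nabla_s\Phi_n$ is uniform on $\{-b_s,\dots,b_s\}$. Hence $\Phi_n$ is uniform on the set
$$\{\phi:V\to\mathbb Z\ :\ \phi(o)\in[n],\ |\nabla_s\phi|\le b_s\text{ for all }s\in S\},$$
which has $n\prod_{s\in S}(2b_s+1)$ elements.

For an injection $\phi:V\to[n]$, put
$$F_n(\phi)=\mathbb E\prod_{e\in E}\Theta^e\big(\phi(e_+),\phi(e_-)\big).$$
For every other $\phi:V\to\mathbb Z$, put $F_n(\phi)=0$. The band conditions force $F_n$ to vanish outside the set above. Therefore
$$\tau_n^0[T]=\kappa_n\,\mathbf E H_n, \tag{2}$$
where
$$H_n=F_n(\Phi_n)\prod_{s\in P}d_s,\qquad \kappa_n=\frac{\prod_{s\in S}(2b_s+1)}{\prod_{s\in P}d_s}.$$
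The edges of $S\setminus P$ are fixed, so (1) gives
$$\kappa_n\longrightarrow\kappa:=\prod_{s\in S\setminus P}(2b_s+1)\prod_{s\in P}\frac2{2-c_s}.$$

### Step 2. Only tree-like graphs contribute

Suppose that some $s\in P$ has no twin. For injective $\phi$, the factor indexed by $s$ in $F_n(\phi)$ is centred and independent of all the other factors. Thus $F_n\equiv0$.

Otherwise, choose a twin for each $s\in P$. Distinct edges of $P$ have distinct pairs of endpoints, so this produces $k-1$ disjoint pairs. Let $R$ be the set of growing edges outside these pairs. By Hölder's inequality and (A1), there is a constant $K$ with $|F_n|\le K\prod_{e\in E}d_e^{-1/2}$. The pair containing $s$ contributes $d_s^{-1}$ to this product, so
$$|H_n|\le K\prod_{e\in R}d_e^{-1/2}\le K. \tag{3}$$
If $T$ is not tree-like, then $R\neq\emptyset$. Since $d_e\to\infty$ for $e\in R$, (2) and (3) give $\tau_n^0[T]\to0$.

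### Step 3. Bounded convergence

Let $T$ be tree-like. Then $P$ contains exactly one edge from each of the $k-1$ pairs. We show that, in our coupling, the moments attached to the pairs and to the clusters do not depend on $n$.

*Pairs.* For $s\in P$, put $\alpha_s=\beta_s$ if $s$ and its twin have the same direction, and $\alpha_s=1$ otherwise. Put
$$a_s(t)=\alpha_s\quad(t<0),\qquad a_s(t)=\overline{\alpha_s}\quad(t\ge0).$$
Suppose that $\Phi_n$ is an injection into $[n]$. The step $\nabla_s\Phi_n$ is then nonzero, so it has the sign of $\xi_s$. It lies within the band by construction. By (A2), the product of the two factors of the pair has expectation $a_s(\xi_s)/d_s$.

*Clusters.* For the fixed colours, (A3) lets us define independent $\mathbb Z\times\mathbb Z$ band matrices $\Theta^i_\infty$ with the same widths, normalizations and entry laws. For a cluster $C$ and a map $\psi:V(C)\to\mathbb Z$, put
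$$g_C(\psi)=\mathbf 1\{\psi\text{ is injective}\}\ \mathbb E\prod_{e\in E(C)}\Theta^e_\infty\big(\psi(e_+),\psi(e_-)\big).$$
This is unchanged when a constant is added to $\psi$. Hence $G_C:=g_C(\Phi_n|_{V(C)})$ depends only on the steps of $\Phi_n$ along the spanning tree of $C$. These steps take finitely many values and do not depend on $n$.

It follows that
$$G=\prod_C G_C\prod_{s\in P}a_s(\xi_s)$$
is a bounded random variable that does not depend on $n$.

Let $A_n$ be the event that $\Phi_n$ gives different labels to any two vertices in different clusters. Then
$$H_n=G\cdot\mathbf 1\{\Phi_n(V)\subset[n]\}\qquad\text{on }A_n. \tag{4}$$
Indeed, on $A_n$ both sides vanish unless $\Phi_n$ is an injection into $[n]$. If it is, the different clusters and pairs use disjoint sets of independent entries. So $F_n(\Phi_n)$ is the product of the moments just computed.

If $u$ and $v$ lie in different clusters, the path between them in $S$ contains some $s\in P$. Given the other steps, at most one value of $\nabla_s\Phi_n$ makes $\Phi_n(u)=\Phi_n(v)$. This event thus has probability at most $1/(2b_s+1)$, which tends to $0$. Hence $\mathbf P(A_n)\to1$.

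Each $Y(v)$ is $U$ plus a variable independent of $U$, so almost surely $Y(v)\notin\{0,1\}$. Since $\Phi_n/n\to Y$, the indicator in (4) converges almost surely to $\mathbf 1\{Y(V)\subset[0,1]\}$. Now (2), (3), (4) and bounded convergence give
$$\lim_{n\to\infty}\tau_n^0[T]=\kappa\,\mathbf E\big[G\cdot\mathbf 1\{Y(V)\subset[0,1]\}\big]. \tag{5}$$
Together with Step 2, this proves (a).

### Step 4. Slow and full colours

Suppose that $T$ is tree-like and that all its colours are slow or full, with real $\beta_i$. The clusters are single vertices without edges, so $G$ is the constant $\prod_{s\in P}\alpha_s$. If $P$ has $f$ full edges, then $\kappa=2^f$.

Reveal $Y$ from the root outwards. A slow step does not move. A full step is uniform on $(-1,1)$, so from any point of $[0,1]$ it lands in $[0,1]$ with probability exactly $1/2$. Thus $\mathbf P(Y(V)\subset[0,1])=2^{-f}$, and (5) becomes
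$$\lim_{n\to\infty}\tau_n^0[T]=\prod_{s\in P}\alpha_s .$$
On all other test graphs in these colours, the limit is $0$ by Step 2. These values do not involve the band widths. They are therefore unchanged when every $b_i$, $i\in J$, is replaced by $n$, that is, when $\Theta^i$ is replaced by $W^i$. This proves (b). ∎

## 4. The limit in closed form

The proof of Theorem 1 is complete. We now evaluate (5), which also recovers the more precise statements in [1].

For a cluster $C$, put
$$\omega(C)=\sum_\psi g_C(\psi),$$
where $\psi$ runs over the maps $V(C)\to\mathbb Z$ that vanish at one chosen vertex. Only finitely many terms are nonzero. Let $V'$ be the vertex set obtained from $T$ by contracting all fixed and slow edges. We regard functions on $V'$ as functions on $V$.

**Theorem 2.** *Assume (A1)–(A3). If $T$ is not tree-like, then $\tau_n^0[T]\to0$. If $T$ is tree-like, then*
$$
\lim_{n\to\infty}\tau_n^0[T]=\prod_C\omega(C)\prod_{\substack{s\in P\\ \text{slow}}}\operatorname{Re}\alpha_s\ \int_{[0,1]^{V'}}\prod_{\substack{s\in P\\ \text{proportional}}}\frac{a_s(\nabla_sy)\,\mathbf 1\{|\nabla_sy|\le c_s\}}{2c_s-c_s^2}\,dy. \tag{6}
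$$

*Proof.* The first assertion is Step 2.

For the second, note that $c_s=0$ on fixed and slow edges. So $Y$ is a function on $V'$, and it depends only on $U$ and the $\xi_s$ with $s$ proportional. By independence, the factors $\mathbf EG_C$, and the factors $\mathbf Ea_s(\xi_s)=\operatorname{Re}\alpha_s$ for slow $s$, split off from (5). The steps within $C$ are uniform, so
$$\mathbf EG_C\prod_{s\in S\cap E(C)}(2b_s+1)=\omega(C).$$

The proportional edges of $P$ form a tree on $V'$. Hence the density of $Y$ at $y\in[0,1]^{V'}$ is the product of $\mathbf 1\{|\nabla_sy|\le c_s\}/(2c_s)$ over these edges. On these edges we also have $a_s(\xi_s)=a_s(\nabla_sY)$. Multiplying by the remaining factors $2/(2-c_s)$ of $\kappa$ gives (6). ∎

**Growing widths.** Suppose that there are no fixed edges and that the $\beta_i$ are real. Then $\prod_{s\in P}\alpha_s$ factors out of (6). In the remaining integral the slow edges are contracted, and each full edge contributes the constant $1$, so it can be deleted. The integral factors over the components of the resulting forest. This is the contraction and deletion rule of [1, Theorem 4.3.3].

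**Fixed widths.** If all edges are fixed, the limit is $\omega(T)$. For any spanning tree $S$, this sum has at most $\prod_{s\in S}2b_s$ nonzero terms, because an injective map has nonzero steps. Hence
$$|\omega(T)|\le K\,\frac{\prod_{s\in S}2b_s}{\prod_{e\in E}\sqrt{2b_e+1}},$$
where $K$ does not depend on the widths. Taking each $s$ to have the least width among the edges with its endpoints gives the bound in [1, Theorem 4.4.1].

**Part (b) needs real parameters.** Let $T$ have three vertices $o,u,v$, with two edges $u\to o$ and two edges $v\to o$, all of one colour with parameter $\beta$. For a slow width, (6) equals $(\operatorname{Re}\beta)^2$. For the Wigner matrix it equals
$$\int_0^1\big(\beta(1-y)+\bar\beta y\big)^2\,dy=(\operatorname{Re}\beta)^2-\tfrac13(\operatorname{Im}\beta)^2 .$$
The two limits differ whenever $\beta\notin\mathbb R$. So the reality assumption, which is unnecessary in Theorem 1(a), cannot be removed from Theorem 1(b).

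## References

[1] B. Au, *Traffic distributions of random band matrices*, Electron. J. Probab. **23** (2018), 1–48. arXiv:1601.02188.

[2] L. V. Bogachev, S. A. Molchanov and L. A. Pastur, *On the level density of random band matrices*, Math. Notes **50** (1991), 1232–1242.

[3] W. Bryc, A. Dembo and T. Jiang, *Spectral measure of large random Hankel, Markov and Toeplitz matrices*, Ann. Probab. **34** (2006), 1–38.

[4] Y. Han and Z. Song, *A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices*, preprint (2026). arXiv:2611.25547.

[5] D.-Z. Liu and Z.-D. Wang, *Limit distribution of eigenvalues for random Hankel and Toeplitz band matrices*, J. Theoret. Probab. **24** (2011), 988–1001. arXiv:0904.2958.

[6] C. Male, *Traffic distributions and independence: permutation invariant random matrices and the three notions of independence*, Mem. Amer. Math. Soc. **267** (2020), no. 1300. arXiv:1111.4662.

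[7] D. Shlyakhtenko, *Random Gaussian band matrices and freeness with amalgamation*, Int. Math. Res. Not. (1996), no. 20, 1013–1025.

[8] Y. Zhu, *A graphon approach to limiting spectral distributions of Wigner-type matrices* (2018). arXiv:1806.11246.
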